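# Decay to kinetic equilibrium and an exact H-theorem for finite hard-sphere systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time behavior of the reduced probability densities of $N$ smooth hard spheres is determined at fixed $N$ and fixed diameter. In a periodic box every $s$-body density with $s\le N-1$ converges in $L^1$, whatever the initial density. Its Boltzmann–Shannon entropy converges too, provided the initial energy and entropy are finite. The range of $s$ is optimal. The same conclusions hold for the 1-body density in a rectangular box with rigid walls. No closure, coarse-graining or Boltzmann–Grad limit is used.

## 1. Introduction

Boltzmann's H-theorem [1] predicts that the entropy of a gas grows while its 1-body probability density function (PDF) settles to a stationary one. The latter property is called *decay to kinetic equilibrium* (DKE). For dilute gases the link with mechanics is now rigorous. The Boltzmann equation was derived by Lanford [2] for short times, and by Deng, Hani and Ma [3] for as long as it has a regular solution. Both results require the number of spheres $N$ to diverge and their diameter $\sigma$ to vanish. For spheres of finite size, Résibois [4] proved an H-theorem for the modified Enskog equation, which rests on a closure approximation.

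Tessarotto and Cremaschini [5] addressed the case in which $N$ and $\sigma$ both stay finite. From a modified collision boundary condition they obtained a closed *Master kinetic equation* and a *constant H-theorem*, according to which the 1-body entropy never changes. They asked whether DKE can still occur, and later argued that it does for a class of smooth solutions of their equation [6]. Here the question is answered for the probability law of the mechanical state itself.

Consider $N\ge2$ elastic smooth spheres of unit mass and diameter $\sigma>0$. Their centers move in a domain $\Omega$, which is either a *periodic box* $\mathbb R^3/\ell\mathbb Z^3$ or a bounded convex polyhedron with specularly reflecting walls. A rectangular polyhedron will be called a *rigid box*. The configuration space, assumed nonempty, and the phase space are
$$Q=\{r\in\Omega^N:\ |r_i-r_j|>\sigma\ \text{ for } i\neq j\},\qquad \Gamma=Q\times\mathbb R^{3N}.$$
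States are denoted $x=(r,v)$, and $K=\frac12\sum_i|v_i|^2$ is the energy.

The following standard facts are used [7]. Almost every orbit is *regular*: in a bounded time it has finitely many collisions, all non-grazing, each involving one pair of spheres or one sphere and one face. The flow $T_t$ preserves Lebesgue measure. Near a regular orbit, and away from collision times, it is a smooth symplectic map.

If the initial state has PDF $\rho_o$, the state at time $t$ has PDF
$$\rho(t)=U_t\rho_o,\qquad U_tg=g\circ T_{-t}.\tag{1}$$
No symmetry, smoothness or factorization of $\rho_o$ is assumed. Let $\rho_s(t)$ be the marginal of $\rho(t)$ on the first $s$ spheres, and let $S(\rho)=-\int\rho\ln\rho$ be the Boltzmann–Shannon entropy. The invariant sets $\{K\le k\}$ have finite measure, so the time average
$$\bar g=\lim_{T\to\infty}\frac1T\int_0^TU_tg\,dt$$
exists in $L^1$ for each $g\in L^1(\Gamma)$. Write $\bar\rho$ for the time average of $\rho_o$ and $\bar\rho_s$ for its marginals.

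The main result is that
$$\|\rho_s(t)-\bar\rho_s\|_{1}\to0,\qquad S(\rho_s(t))\to S(\bar\rho_s)\qquad(t\to\infty),\tag{2}$$
for **all $s\le N-1$ in a periodic box** and for **$s=1$ in a rigid box**. The second limit requires finite initial energy and entropy. For $s=N$, both the distance and the entropy in (2) are constant in time. Thus, in a periodic box, discarding a single sphere already produces irreversible behavior.

## 2. Sinai's heritage

The closest rigorous results come from the ergodic theory of billiards founded by Sinai.

1) *Ergodicity.* Simányi [8] proved the Boltzmann–Sinai hypothesis: in a periodic box with $Q$ connected, the flow is ergodic once the total momentum is set to zero, the energy is fixed and common translations are factored out. In a rigid box ergodicity is known for two spheres [9]; see [10] for recent work on general $N$. Simányi's theorem is used below only to compute $\bar\rho$.

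2) *Weak convergence.* Kozlov and Treschev [11] showed that homogeneity in the velocities forces solutions of the Liouville equation to converge weakly. Their scaling idea is used in Section 4.

Weak convergence controls averages of fixed observables, and hence coarse-grained entropies; see [12] and references therein. It does not imply (2). For example, $1+\sin(tz)$ converges weakly to $1$ on an interval, but neither in $L^1$ nor in entropy. The $N$-body PDF does develop fine oscillations, and the issue is whether they survive in its marginals. I know of no earlier proof of (2) for interacting spheres, even for $s=1$.

Two ingredients are needed. The first records the directions of oscillation and is due to Gérard [13] and Tartar [14].

**Defect measures.** *If $u_n\rightharpoonup0$ in $L^2(\Gamma)$, there are a subsequence and a positive Radon measure $\mu$ on the bundle $\Gamma\times\mathbb S^{6N-1}$ of covector directions such that $\langle Au_n,u_n\rangle\to\int a\,d\mu$ for every classical pseudodifferential operator $A$ of order zero with compactly supported kernel and principal symbol $a$. In particular, for $\chi\in C_c^\infty$ supported in a chart and $b$ continuous,*
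$$\int b(\xi/|\xi|)\,|\widehat{\chi u_n}(\xi)|^2d\xi\ \longrightarrow\ \int|\chi|^2b\,d\mu ,\tag{3}$$
*and these limits determine $\mu$.*

The second ingredient must show that oscillations cannot remain confined to the variables of some of the spheres. It is established next.

## 3. The new approach: persistence of perturbations

Let $\eta$ be a tangent vector at a state with regular orbit, and put $(\delta r,\delta v)=dT_t\,\eta$. Call sphere $i$ *perturbed* at time $t$ if $(\delta r_i,\delta v_i)\ne0$. This status can change only when $i$ hits another sphere. A binary collision is *erasing* for $\eta$ if at least one of the two spheres enters it perturbed and at least one leaves it unperturbed.

**Theorem 1.** *For almost every $x\in\Gamma$ and all $\eta\ne0$, the forward orbit of $x$ contains fewer than $6N$ erasing collisions.*

The proof uses the complexified collision dynamics of Simányi and Szász [15], in which each collision time is a root of a quadratic equation. Their construction allows these equations to be reducible. The new point is that they never are (Lemma 2). An identity valid for the physical root therefore also holds for the other root.

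### 3A. Complex reflections

Lift the motion to $\mathbb R^3$, or unfold it across the walls. The configuration then follows lines $t\mapsto q+tv$ in $\mathbb R^{3N}$, and the label $y=(q,v)$ changes only at binary collisions. A collision of $i$ and $j$ is a specular reflection in a cylinder $|q_i-Oq_j-d|=\sigma$, where $(O,d)$ belongs to a countable set of isometries.

Each such cylinder $c$ has an equation
$$\phi_c(q)\equiv|P_c(q-a_c)|^2-R^2=0,\qquad R=\sigma/\sqrt2 .$$
Here $P_c$ is the orthogonal projector onto the three-dimensional space $L_c$ of vectors with components $(z,-O^Tz)$ in places $i,j$ and zero elsewhere. Write $b\perp c$ if $P_bP_c=0$.

Extend scalar products bilinearly to complex vectors, so that $|z|^2=z\cdot z$. With $p=P_c(q-a_c)$ and $w=P_cv$, set
$$E_c=|w|^2,\qquad \Delta_c=(p\cdot w)^2-|w|^2(|p|^2-R^2).$$
On $\mathcal U_c=\{y\in\mathbb C^{6N}:E_c\Delta_c\ne0\}$ the equation $\phi_c(q+\tau v)=0$ has two simple roots. They define two local branches of the reflection,
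$$\Phi_\pm y=\big(q+2\tau(w\cdot\nu)\nu,\ v-2(w\cdot\nu)\nu\big),\qquad \nu=(p+\tau w)/R,\quad\tau=\tau_\pm .$$
Reflecting again at the same $\tau$ restores $y$, so the branches are locally biholomorphic. They preserve $E_b$ and $\Delta_b$ when $b=c$ or $b\perp c$.

Let $\Psi_\pm y$ be obtained by applying $\Phi_\pm$ and then reflecting the new line at its *other* root. This makes sense whenever $E_c\neq0$. It amounts to two steps of the billiard inside the cylinder, a device also used in [10].

For orthonormal, possibly complex, $e_1,e_2$ in $L_c$, put $n=n(\theta)=e_1\cos\theta+e_2\sin\theta$ and $n'=dn/d\theta$. If
$$p=R\cos\beta\;n+h\,n',\qquad w=u\,n',\tag{4}$$
then $\tau_\pm=(\pm R\sin\beta-h)/u$ and $\nu=n(\theta\pm\beta)$. Substitution shows that $\beta$ and $u$ are unchanged, while
$$\Phi_\pm:(\theta,h)\mapsto(\theta\pm2\beta,\ h\mp2R\sin\beta),\qquad\Psi_\pm:(\theta,h)\mapsto(\theta\pm4\beta,\ h\mp4R\sin\beta).\tag{5}$$

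An elementary fact about discriminants will be needed. Let $\psi=|p|^2-\lambda$, where $p$ is a real affine map onto $\mathbb R^k$, and let $w$ be the image of $v$ under its linear part. The discriminant of $\psi$ along the line $(q,v)$ is $D_\psi=\lambda|w|^2-|p\wedge w|^2$.

**(D)** *$D_\psi$ is a quartic taking both signs exactly when $k\ge2$ and $\lambda>0$. In that case it is irreducible over $\mathbb C$, and any nonzero multiple of it determines $\psi$ up to a factor.*

The first claim is read off the formula. As a quadratic form in $w$, $D_\psi$ has matrix $pp^T-\psi I$, with eigenvalues $\lambda$ (once) and $-\psi$ ($k-1$ times). Its rank is one exactly on $\{\psi=0\}$, which determines $\psi$ up to a factor. The matrix vanishes at no complex $p$, so $D_\psi$ has no nonconstant factor independent of $w$. A splitting into two factors linear in $w$ would require $k=2$ and $\lambda\psi$ to be a square, which it is not. This proves (D).

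Call the polynomials $E_b$ and $\Delta_b$, for all cylinders $b$, *critical*. They are irreducible, and $\Delta_b$ is proportional to no other critical polynomial.

### 3B. The two branches cannot both degenerate

A *piece* is a small connected smooth complex hypersurface in $\mathbb C^{6N}$. It is *free* if no critical polynomial vanishes identically on it. Shrinking a piece does not change which polynomials vanish identically on it.

**Lemma 1.** *Let $\mathcal H\subset\mathcal U_c$ be a piece such that neither $\Phi_+\mathcal H$ nor $\Phi_-\mathcal H$ is free. Then $\mathcal H\subset\{E_b=0\}$ for some $b$, or $\mathcal H\subset\{\Delta_b=0\}$ for some $b\perp c$.*

*Proof.* Let $F$ and $F'$ be critical polynomials vanishing on the two images. Neither is $E_c$ or $\Delta_c$.

The product $F'(\Psi_+y)F'(\Psi_-y)$ is symmetric in the two roots, so it is a polynomial divided by a power of $E_c$. It vanishes on $\Phi_+\mathcal H$, because one double reflection carries $\Phi_+\mathcal H$ to $\Phi_-\mathcal H$. Since $F$ is irreducible,
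$$F(y)=0,\ E_c(y)\ne0\quad\Longrightarrow\quad F'(\Psi_+y)\,F'(\Psi_-y)=0.\tag{6}$$
The same holds with $F$ and $F'$ exchanged. Up to this exchange there are four cases. Choose the origin so that $a_c=0$.

*Case 1: $F=E_b$, $F'=E_{b'}$.* Take $y\in\mathcal H$ and let $v$ be the velocity of $\Phi_+y$. Then (6) applies to $(q,v)$ for every complex $q$. Write $w=ue_2$. By (5) and analyticity in $\beta$, $E_{b'}$ vanishes at
$$v-w+u(e_2\cos4\beta+e_1\sin4\beta)$$
for all $\beta$ and all unit $e_1\perp e_2$ in $L_c\otimes\mathbb C$. These points are dense in the complex sphere $\{v-w+w':w'\in L_c\otimes\mathbb C,\ |w'|^2=u^2\}$, which contains the velocity of $y$. Hence $\mathcal H\subset\{E_{b'}=0\}$.

*Case 2: $F=\Delta_b$, $F'=E_{b'}$.* The cylinders $b\ne c$ have equal radii and axes of equal dimension. Hence some real point lies strictly inside $c$ and strictly outside $b$. At that point the real directions with $\Delta_b=0<E_b$ span $\mathbb R^{3N}$. One of them therefore has $E_c>0$, and so $\Delta_c>0$.

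Near this line, $\{\Delta_b=0\}$ is a smooth real hypersurface and $\Psi_\pm$ are real diffeomorphisms. By (6), the hypersurface is covered by two diffeomorphic copies of the real zero set of $E_{b'}$. That set has codimension three, so this case is impossible.

*Case 3: $F=\Delta_b$, $F'=\Delta_{b'}$, $P_b=P_{b'}=P_c$.* Choose real $e_1,e_2$ such that $P_ca_b=\alpha\, n(\theta_o)$ and $P_ca_{b'}=\alpha' n(\theta_o')$, with $\alpha,\alpha'>0$. On lines (4) with $u=1$,
$$\Delta_b=R^2-\big(R\cos\beta-\alpha\cos(\theta-\theta_o)\big)^2,$$
and likewise for $b'$.

Take $\beta=i\omega$ and $\theta=\theta_o+i\omega'$, with $\alpha\cosh\omega'=R\cosh\omega-R$ and $\omega,\omega'\to+\infty$. Then $\Delta_b=0$ and $\omega'=\omega+O(1)$. Consequently $|\cos(\theta\pm4\beta-\theta_o')|$ grows at least like $e^{3\omega}$, whereas $\cos\beta=O(e^\omega)$. By (5), both values $\Delta_{b'}(\Psi_\pm y)$ are eventually nonzero. This contradicts (6).

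*Case 4: $F=\Delta_b$, $F'=\Delta_{b'}$, $P_b\ne P_c$.* Let $A=\ker P_c$, so that $P_bA\ne0$. For a real unit vector $e\in L_c$ put $W_e=A\oplus\mathbb Re$. By (5) with $\beta=\pi/2$, the maps $\Psi_\pm$ act on lines in $W_e$ as translations by $\mp4Re$.

For a nonempty open set of $e$, the restriction $\psi=\phi_b|_{W_e}$ takes negative values and $\dim P_bW_e\ge2$. Indeed, the first condition is open and holds for some $e$, and the second is open and dense. For such $e$, (D) shows that $D_\psi$ is an irreducible quartic.

By (6), after replacing $e$ with $-e$ if necessary, $D_\psi$ divides $D_{\psi'}$, where $\psi'=\phi_{b'}(\cdot+4Re)|_{W_e}$. The exchanged form of (6) shows that $D_{\psi'}\not\equiv0$. Since $D_{\psi'}$ has degree at most four, the two discriminants are proportional. By (D),
$$\phi_{b'}\big(z+(t+4R)e\big)=\kappa\,\phi_b(z+te)\qquad(z\in A,\ t\in\mathbb R),\tag{7}$$
with $\kappa\ne0$, for a set of $e$ that is not null on the unit sphere.

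The terms quadratic in $z$ show that $\kappa$ does not depend on $e$. Now put $t=0$ and $t=-4R$ in (7). For each $z$, the quadratics $\phi_{b'}(z+\cdot)$ and $\phi_b(z+\cdot)$ on $L_c$ are constant on non-null subsets of the sphere of radius $4R$, hence on that whole sphere. They therefore have the forms $\alpha'(z)+\gamma'|\cdot|^2$ and $\alpha(z)+\gamma|\cdot|^2$.

By (7), $\gamma'(t+4R)^2-\kappa\gamma t^2$ is independent of $t$. This forces $\gamma'=\gamma=0$, that is, $b\perp c$. Both branches then preserve $\Delta_b$, so $\mathcal H\subset\{\Delta_b=0\}$. ∎

### 3C. Connectedness of the complex dynamics

Call a sequence of cylinders $c_1,\dots,c_k$ *reduced* if between any two occurrences of a cylinder $c$ there is a cylinder not orthogonal to $c$. The sequence of a regular orbit is reduced. Otherwise the projection of the configuration on $L_c$ would leave a ball and return to it along a straight line.

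Let $X_k$ be the set of complex trajectories $(y_0,\tau_1,y_1,\dots,\tau_k,y_k)$ in which $y_{l-1}\in\mathcal U_{c_l}$ and $y_l$ is the reflection of $y_{l-1}$ at the root $\tau_l$. Both roots are allowed at each step. This is a complex manifold on which each $y_l$ is a local coordinate.

**Lemma 2.** *For every reduced sequence, $X_k$ is connected.*

*Proof.* Use induction, starting from $X_0=\mathbb C^{6N}$, and write $c=c_k$. The manifold $X_k$ is a double cover of the complement in $X_{k-1}$ of the proper analytic set $\{(E_c\Delta_c)(y_{k-1})=0\}$. This complement is connected.

It suffices to find a point of $X_{k-1}$ at which $\Delta_c(y_{k-1})=0$, $d\Delta_c\ne0$ and $E_c\ne0$. A small loop around $\{\Delta_c=0\}$ near that point exchanges the two roots, and so joins the two sheets.

Take a piece of $\{\Delta_c=0\}$ on which $d\Delta_c\neq0$ and $E_c\neq0$. Reflect it successively in $c_{k-1},\dots,c_1$. At each step the current piece must lie, after shrinking, in $\mathcal U_{c_l}$. This is arranged as follows.

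- As long as $c_l\perp c$, the piece stays in $\{\Delta_c=0\}$. No other critical polynomial vanishes identically on it, so either branch may be used.
- The first $c_l\not\perp c$ differs from $c$, because the sequence is reduced. The piece can thus be shrunk into $\mathcal U_{c_l}$. Neither conclusion of Lemma 1 holds for it, so one image is free. Choose that image.
- A free piece can be shrunk into any $\mathcal U_{c_l}$, and by Lemma 1 it again has a free image.

Reflections are involutions, so reading this chain backwards gives the required point. ∎

### 3D. Proof of Theorem 1

Fix a reduced sequence and a set $J$ of pairs $(l,i)$ with $l\le k$ and $i\le N$. At each point of $X_k$ let $\mathcal N_J$ be the space of solutions $\eta$ of
$$\Big(\frac{\partial y_l}{\partial y_0}\,\eta\Big)_i=0\qquad\text{for all }(l,i)\in J,$$
where the subscript selects the six components of sphere $i$.

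The dimension of $\mathcal N_J$ attains its minimum over $X_k$ outside the zero set of a holomorphic minor. By Lemma 2 this minor vanishes on no open set, so its real zeros form a null set in the coordinate $y_0$. Discard these initial states for all the countably many sequences and sets $J$. Discard also the null set of orbits with a head-on collision.

Take a remaining state and $\eta\ne0$. At each erasing collision record its index and one sphere that leaves it unperturbed. Let $(k,i)$ be one such record, $j$ the collision partner, $J$ the set of earlier records, and $J'=J\cup\{(k,i)\}$. Then $\eta\in\mathcal N_{J'}\subset\mathcal N_J$. It suffices to show that this inclusion is always strict, since the dimension starts at $6N$ and stays positive.

Suppose the two spaces are equal. Pass to the point of $X_k$ obtained by changing only the last root. There $\mathcal N_J$ is the same space. Its subspace $\mathcal N_{J'}$ cannot have smaller dimension than before, because that dimension was minimal. So $\eta\in\mathcal N_{J'}$ at this point too. The incoming perturbation $\eta^-=(\partial y_{k-1}/\partial y_0)\eta$ therefore satisfies
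$$(d\Phi_+\eta^-)_i=(d\Phi_-\eta^-)_i=0.\tag{8}$$

The difference $\Phi_+-\Phi_-$ takes values in $L_{c_k}\times L_{c_k}$, where a vector is determined by its $i$-th component. Hence $d(\Phi_+-\Phi_-)\eta^-=0$. By (5),
$$\Phi_+-\Phi_-=\big(4R\sin^3\!\beta\;n'-2h\sin2\beta\;n,\ \ -2u\sin2\beta\;n\big).\tag{9}$$
For a real collision that is neither grazing nor head-on, $(n,n',\beta,u,h)$ with $u>0$ and $0<\beta<\pi/2$ parametrize $(p,w)$ diffeomorphically. They can be recovered smoothly from (9). The direction of the second entry gives $n$. The part of the first entry orthogonal to $n$ gives $n'$ and $\beta$. Then $u$ and $h$ follow.

Thus (9) has injective differential in $(p,w)$, and $\eta^-$ has $\delta p=\delta w=0$. Since $\Phi_\pm-\mathrm{id}$ depends only on $(p,w)$, it follows that $d\Phi_\pm\eta^-=\eta^-$. Now (8) gives $\eta_i^-=0$, and $\delta p=\delta w=0$ gives $\eta_j^-=0$. Both spheres entered unperturbed, a contradiction. ∎

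## 4. Physical implications

### 4A. Decay to kinetic equilibrium

Say that the *non-isolation property* NI($s$) holds if, for each nonempty group $I$ of at most $s$ spheres, almost every forward orbit contains a collision between $I$ and its complement. Since $T_t$ preserves measure, such collisions then occur at arbitrarily late times.

**Theorem 2 (DKE).** *Let $1\le s\le N-1$ and $v''=(v_{s+1},\dots,v_N)$.*

*(a) If NI($s$) holds, then for every $g\in L^1(\Gamma)$*
$$\Big\|\int(U_tg-\bar g)\,dv''\Big\|_{1}\to0\qquad(t\to\infty),\tag{10}$$
*the norm being taken in all remaining variables. In particular $\|\rho_s(t)-\bar\rho_s\|_1\to0$ for every initial PDF.*

*(b) If NI($s$) fails, there is an initial PDF for which $\rho_s(t)$ has no limit in $L^1$.*

*(c) NI($N-1$) holds in a periodic box, and NI($1$) holds in a rigid box.*

*Proof of (a).* All operations in (10) are bounded on $L^1$, uniformly in $t$. It is therefore enough to treat bounded $g$ supported at bounded energy. Subtracting $\bar g$, assume $\bar g=0$. Let $t_n\to\infty$ and $u_n=U_{t_n}g$. It suffices to prove (10) along a subsequence.

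*Step 1: scaling.* Let $D_\lambda(r,v)=(r,\lambda v)$. Then $T_tD_\lambda=D_\lambda T_{\lambda t}$, so $U_{\lambda t}g=[U_t(g\circ D_\lambda^{-1})]\circ D_\lambda$. Fix $\tau$ and put $\lambda_n=1+\tau/t_n$. Since $g\circ D_{\lambda_n}^{-1}\to g$ in $L^2$,
$$\|U_\tau u_n-u_n\circ D_{\lambda_n}\|_2\to0.\tag{11}$$
Every weak limit point of $u_n$ is therefore invariant. It is also orthogonal to all invariant functions, as $g$ is. Hence $u_n\rightharpoonup0$.

Pass to a subsequence with defect measure $\mu$. By (3) with $b=1$, the projection of $\mu$ on $\Gamma$ has density at most $\|g\|_\infty^2$ and is supported at bounded energy. Thus $\mu$ is finite and has no mass over null subsets of $\Gamma$.

*Step 2: invariance.* Let $\widehat T_\tau$ be the lift of $T_\tau$ to covector directions. The map $T_\tau$ is a diffeomorphism between two open sets of full measure. By the transformation law of principal symbols, $U_\tau u_n$ has defect measure $(\widehat T_\tau)_*\mu$ over the image set.

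On the other hand, $u_n\circ D_{\lambda_n}$ has defect measure $\mu$. This follows from a linear change of variables in (3), since $\lambda_n\to1$ and $\chi,b$ are uniformly continuous. By (11), $(\widehat T_\tau)_*\mu=\mu$ for every $\tau$.

*Step 3: directions of oscillation.* Let $\xi''$ be the part of a covector dual to $v''$, and let $Z=\{\xi''=0\}$. The claim is that $\mu(Z)=0$.

Because $T_t$ is symplectic, a covector $(\xi_r,\xi_v)$ evolves as the tangent vector $(\delta r,\delta v)=(\xi_v,-\xi_r)$. It lies in $Z$ exactly when $\delta r_j=0$ for all $j>s$.

Consider almost any state and any nonzero tangent vector. By Theorem 1 there are eventually no erasing collisions. From then on the set of perturbed spheres can only grow, so it becomes a fixed nonempty set $I$. Afterwards $I$ never collides with its complement. By NI($s$), $I$ has more than $s$ elements and so contains some $j>s$.

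On each later free flight of this sphere, $\delta r_j$ is a nonzero affine function of time and vanishes at most once. The lifted orbit thus spends finite total time in $Z$. By invariance and dominated convergence,
$$\mu(Z)=\int\Big(\frac1T\int_0^T1_Z\circ\widehat T_t\,dt\Big)d\mu\ \longrightarrow\ 0 .$$

*Step 4: averaging.* This step follows Gérard's argument [13]. Let $w_n=\chi u_n$ with $\chi$ as in (3), and let $\zeta(v'')\in C_c^\infty$ equal $1$ on the support of $\chi$. The Plancherel identity and the Cauchy–Schwarz inequality give, for every $\Lambda$,
$$\Big\|\int w_n\,dv''\Big\|_2\le\|\zeta\|_2\,\|\hat w_n1_{|\xi''|\le\Lambda}\|_2+\|w_n\|_2\,\|\hat\zeta\,1_{|\xi''|>\Lambda}\|_2 .$$
The last term is small for large $\Lambda$, uniformly in $n$.

For any $\varepsilon>0$, the slab $|\xi''|\le\Lambda$ lies in the union of a ball and the cone $|\xi''|\le\varepsilon|\xi|$. On the ball, $\hat w_n\to0$ pointwise and boundedly. By (3), the upper limit of $\int|\hat w_n|^2$ over the cone is at most $\|\chi\|_\infty^2\,\mu\{|\xi''|\le2\varepsilon|\xi|\}$. By Step 3 this tends to zero with $\varepsilon$.

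Hence $\int\chi u_n\,dv''\to0$ in $L^2$, and in $L^1$ by compact support. Finally, the $u_n$ are uniformly bounded and supported in a fixed set of finite measure. A finite sum of such cutoffs $\chi$ therefore captures them up to an arbitrarily small $L^1$ error. This proves (10).

*Proof of (b).* Relabel the spheres so that an offending group $I$ lies in $\{1,\dots,s\}$. The set $B$ of states for which $I$ stays isolated has positive measure. It is forward invariant, hence invariant up to a null set, and on it the state $x_I$ of the group evolves autonomously.

Take $\rho_o\propto1_Be^{-K}\chi(x_I)$ with $\chi>0$ bounded. The sign of $\rho(t+\tau)-\rho(t)$ on $B$ depends only on $x_I$. Therefore
$$\|\rho_s(t+\tau)-\rho_s(t)\|_1=\|\rho(\tau)-\rho_o\|_1\qquad\text{for all }t.$$
The right side is positive for suitable $\chi$ and $\tau$, because the spheres of $I$ are almost surely moving.

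*Proof of (c).* This is a weak ball-avoiding statement of the kind found in [15], and a direct argument suffices.

In a periodic box fix $i\in I$, $j\notin I$ and a state for which the separate motions of $I$ and its complement are defined. Let $z(t)=r_i(t)-r_j(t)$ along these separate motions. Adding a common velocity $a$ to the spheres of $I$ changes $z(t)$ into $z(t)+ta$. Let $\mathcal A$ be the set of $a$ with $|a|\le1$ for which the groups then never meet.

Choose a smooth periodic $\chi\ge0$ of mean one, supported in $\{|z|<\sigma\}$. By the Riemann–Lebesgue lemma,
$$0=\int_{\mathcal A}\chi(z(t)+ta)\,da=\sum_k\hat\chi_k\,e^{ik\cdot z(t)}\int_{\mathcal A}e^{itk\cdot a}da\ \longrightarrow\ |\mathcal A|.$$
So $\mathcal A$ is null, and Fubini's theorem gives NI($N-1$).

In a rigid box take $I=\{i\}$ and unfold the motion of this sphere to the line $r_i+tv_i$ on the torus of doubled sides. Folding does not increase distances. The same argument then applies with $z(t)=r_i+tv_i-r_j(t)$. ∎

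### 4B. The exact H-theorem

**Theorem 3.** *Assume NI($s$) and $\int\rho_o(K+|\ln\rho_o|)<\infty$. Then $S(\bar\rho_s)$ is finite and $S(\rho_s(t))\to S(\bar\rho_s)$.*

*Proof.* Let $\mathcal M$ denote integration over the states of spheres $s+1,\dots,N$, and let $K_s$ be the energy of the first $s$ spheres. There is a constant $C$ with $\mathcal M e^{-K}\le C$. Jensen's inequality gives
$$\rho_s\ln\big(\rho_s/\mathcal Me^{-K}\big)\le\mathcal M\big[\rho\ln(\rho e^{K})\big].$$
Also $-\rho_s\ln\rho_s\le\rho_sK_s+e^{-K_s}$. Since $K$ is conserved, these inequalities yield
$$-\mathcal MU_t[\rho_oK]-e^{-K_s}\ \le\ \rho_s(t)\ln\rho_s(t)\ \le\ \mathcal MU_t\big[\rho_o(\ln\rho_o+K+\ln C)\big].$$
Both bounds converge in $L^1$, by Theorem 2(a) applied to the functions in brackets. Every sequence of times tending to infinity has a subsequence along which $\rho_s\to\bar\rho_s$ almost everywhere. The generalized dominated convergence theorem concludes the proof. ∎

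### 4C. The limit state and the entropy produced

Define the mean velocity and temperature of a state by
$$V=\frac1N\sum_iv_i,\qquad\vartheta=\frac1{3N}\sum_i|v_i-V|^2 .$$
Of particular interest are factorized initial PDFs, the type for which the Master equation is posed in [5,6]:
$$\rho_o=|Q|^{-1}\prod_{i}f(v_i).\tag{12}$$
Here $f$ is a bounded PDF with mean $V_o$ and finite second moment $e_o$. Let $f_M$ be the Maxwellian with the same mean and second moment. Put $\delta S=\lim_{t\to\infty}S(\rho_1(t))-S(\rho_1(0))$.

**Theorem 4.** *(a) In a periodic box with $Q$ connected and $N\ge3$, every initial PDF satisfies*
$$\bar\rho_1(r_1,v_1)=\frac1{|\Omega|}\int_\Gamma\rho_o(x)\,m_N\big(v_1;V(x),\vartheta(x)\big)\,dx,\tag{13}$$
*where, with $C_N$ a normalization constant,*
$$m_N(v;V,\vartheta)=C_N\vartheta^{-3/2}\Big(1-\frac{|v-V|^2}{3(N-1)\vartheta}\Big)_+^{(3N-8)/2}.$$

*(b) In the same setting, data (12) give $\delta S>0$ unless $f=f_M$. Moreover, $\delta S$ does not depend on $\sigma$ or $\ell$, and it tends to $S(f_M)-S(f)$ as $N\to\infty$.*

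*(c) In a rigid box, data (12) give*
$$N\,\delta S\ \ge\ \frac{|V_o|^4}{8e_o^2}+\ln\frac{|Q|}{|\Omega|^N}.$$
*If $V_o\neq0$, this is positive for all sufficiently small $\sigma>0$ at fixed $N$.*

*Proof.* (a) Expand an invariant $g\in L^2(\Gamma)$ in Fourier modes $g_k$ with respect to common translations. Each mode is invariant. Write $x=(x',V)$, where $x'$ has zero momentum. Galilean invariance gives
$$g_k(T_tx',V)=e^{-itk\cdot V}g_k(x',V).$$
The zero-momentum flow has only countably many eigenfrequencies, so $g_k=0$ for $k\ne0$. By Simányi's theorem, $g_0$ depends only on $(V,\vartheta)$.

Thus $\bar\rho$ is the average of $\rho_o$ over the level sets of $(V,\vartheta)$. Each level set is $Q$ times a sphere of squared radius $3N\vartheta$ in $\mathbb R^{3N-3}$. The components of $\sqrt{N/(N-1)}\,(v_1-V)$ are three orthonormal coordinates of that space. Projecting the uniform measure of the sphere on them gives $m_N$.

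(b) Write $\bar\rho=|Q|^{-1}G(v)$ and $\bar\rho_1=|\Omega|^{-1}f_N(v_1)$. Neither $G$ nor $f_N$ depends on $\sigma$ or $\ell$. Subadditivity and concavity of the entropy give
$$NS(f_N)\ge S(G)\ge NS(f).$$
Equality on the right requires $\prod f(v_i)$ to depend only on $(V,\vartheta)$. Then $f(v_1)f(v_2)$ depends only on $v_1+v_2$ and $|v_1|^2+|v_2|^2$. Among PDFs of finite energy, this property characterizes the Maxwellians [16].

The PDF $f_N$ has the same mean and second moment as $f$. With brackets denoting averages over $\rho_o$, this fact and concavity give
$$S(f_M)\ge S(f_N)\ge S\big(m_N(\cdot;0,1)\big)+\tfrac32\langle\ln\vartheta\rangle .$$
The densities $m_N(\cdot;0,1)$ tend to the standard Gaussian and are bounded by $Ce^{-|v|^2/12}$. Their entropy therefore tends to $\frac32\ln(2\pi e)$.

By the law of large numbers, $\vartheta$ tends to the temperature $T_o$ of $f_M$. Clearly $\langle\vartheta\rangle\le T_o$. Since $\vartheta=(6N^2)^{-1}\sum_{i\neq j}|v_i-v_j|^2$, convexity gives $\langle1/\vartheta\rangle\le12\langle|v_1-v_2|^{-2}\rangle$, which is finite because $f$ is bounded. Hence $\ln\vartheta$ is uniformly integrable, and the lower bound tends to $\frac32\ln(2\pi eT_o)=S(f_M)$.

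(c) Here $V$ is the time derivative of the bounded center of mass, so $\int\bar\rho\,V=0$. The mean of $|V|^2$ is at most $e_o$ under both $\rho_o$ and $\bar\rho$. The Cauchy–Schwarz inequality then gives $|V_o|^2\le2e_o\|\rho_o-\bar\rho\|_1$.

Since $\ln\bar\rho$ is invariant, Pinsker's inequality yields
$$S(\bar\rho)-S(\rho_o)=\int\rho_o\ln\frac{\rho_o}{\bar\rho}\ \ge\ \frac12\|\rho_o-\bar\rho\|_1^2\ \ge\ \frac{|V_o|^4}{8e_o^2}.$$
It remains to use $NS(\bar\rho_1)\ge S(\bar\rho)$, $S(\rho_o)=\ln|Q|+NS(f)$ and $S(\rho_1(0))\le\ln|\Omega|+S(f)$. ∎

### 4D. Consequences and open questions

First, DKE is a property of finite systems. In a periodic box it holds at every density, and by (10) it sets in as soon as the velocity of one sphere is integrated out. When $Q$ is connected, the limit retains only the initial joint distribution of momentum and energy. At finite $N$ it is in general not Maxwellian: for example, (13) has compact support if the initial energy is bounded.

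Second, the constant H-theorem of [5] does not carry over to the probability law (1). By Theorem 4 it fails for smooth, positive, factorized data, in both periodic and rigid boxes. No kinetic equation that conserves the 1-body entropy can therefore reproduce this law for all such data. Nor is entropy growth an artifact of the Boltzmann–Grad limit. It is present at finite $N$, and in the setting of Theorem 4(b) its total amount tends to Boltzmann's value.

Third, these results are consistent with reversibility. Velocity reversal gives the same limits as $t\to-\infty$. Starting from $U_{-T}\rho_o$ with $T$ large, one obtains a solution whose 1-body entropy begins near its final value and returns to $S(\rho_1(0))$ at time $T$. Theorem 3 thus cannot be strengthened to monotone growth, and Theorem 2 admits no rate uniform in the data.

Fourth, rigid walls leave several questions open. In any convex polyhedron, Theorem 2 reduces DKE exactly to NI($s$), but with walls that property has been verified here only for $s=1$ in a rectangular box. Identifying $\bar\rho$ there with a mixture of microcanonical PDFs, for all data, is equivalent to the ergodic hypothesis for the box. Curved walls cannot be unfolded and would require an extension of Section 3.
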